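# A short proof of the rigidity of spherical product Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhu showed that $S^2\times S^2$ and certain Einstein products $S^2\times N$ are isolated among shrinking Ricci solitons, with a cubic stability estimate. We give a short proof. We write down, in closed form, metrics that solve the soliton equation up to a cubic error, and read the obstruction off that error. Neither Perelman's entropy nor any higher variation formula is used. The original argument needs a spectral condition on $N$ that its stated hypothesis does not imply. Our theorem covers every case to which that argument applies, as well as further cases.

## 1. Introduction

Manifolds are closed and connected, $\Delta=\operatorname{div}\nabla$, and $\alpha\in(0,1)$ is fixed. On a manifold with $\operatorname{Ric}=g$, put
$$P=\Delta_L+2=\Delta+2\mathring R,\qquad (\mathring Rh)_{ij}=R_{ikjl}h_{kl},$$
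with the sign convention $\mathring Rg=\operatorname{Ric}$. A symmetric 2-tensor is *TT* if it is trace-free and divergence-free. The unit sphere is $(S^2,g_S)$.

### Previous results

The deformation theory of compact Ricci solitons is due to Podestà–Spiro [PS] and Kröncke [K1], following Koiso [Ko]. Kröncke proved that $\mathbb{CP}^{2m}$ is rigid using a second-order obstruction. That obstruction vanishes on $S^2\times S^2$, and he asked whether this space is rigid.

Sun and Zhu answered the question using a third-order obstruction. Their main result [SZ, Theorem 1.3] is inequality (1) below, with $(f,\tau)$ the minimiser of Perelman's entropy for $\tilde g$. They state it for $S^2\times S^2$, and for $S^2\times N$ when $\operatorname{Ric}_N=g_N$ and
$$\lambda_1(N)>2,\qquad P_N\text{ has no TT kernel}.\tag{$\dagger$}$$
Li and Zhang treated $\mathbb{CP}^{2m-1}$ by a similar computation [LZ1], and showed in general that an obstruction of finite order is equivalent to a rigidity inequality of that order [LZ2]. I know of no other proof of the theorem of Sun and Zhu.

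### The theorem

We use the following conditions on $N$.

* **(H1)** $2$ is not an eigenvalue of $-\Delta_N$ on functions.
* **(H2)** If $T$ is TT and $P_NT=\ell(\ell+1)T$ for an integer $\ell\ge0$, then $T$ is parallel.

**Theorem A.** *Let $(M,g)=(S^2\times N,\,g_S+g_N)$ with $\operatorname{Ric}_N=g_N$. Suppose that $N=S^2$, or that $N$ satisfies (H1) and (H2). Then there are $C,\varepsilon>0$ with the following property. For every metric $\tilde g$ with $\|\tilde g-g\|_{C^{2,\alpha}}\le\varepsilon$, every $f\in C^{2,\alpha}(M)$ and every $\tau>0$, there are $c\in(1-\frac1C,1+\frac1C)$ and a diffeomorphism $\psi$ such that*
$$\|c\,\psi^*\tilde g-g\|_{C^{2,\alpha}}^3\le C\,\big\|\tau(\operatorname{Ric}_{\tilde g}+\nabla^2_{\tilde g}f)-\tfrac12\tilde g\big\|_{C^{0,\alpha}}.\tag{1}$$
*In particular, every gradient shrinking Ricci soliton near $g$ equals $g$ up to scaling and diffeomorphism.*

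The diffeomorphism is $C^{3,\alpha}$, and it is smooth if $\tilde g$ is. Taking $(f,\tau)$ to be the entropy minimiser gives the inequality of [SZ].

### Relation to $(\dagger)$

Sun and Zhu use $(\dagger)$ through their Lemma 3.4, which asserts that $P$ has no TT kernel on $S^2\times N$. If $T$ is an eigentensor as in (H2) and $\chi$ is a spherical harmonic of degree $\ell$, then $\chi T$ lies in that kernel. So the conclusion of their lemma implies (H2), while $(\dagger)$ implies (H1). **Theorem A therefore contains every case to which the argument of [SZ] applies.**

That lemma does not follow from $(\dagger)$, which excludes only $\ell=0$. It fails for $N=\mathbb{RP}^2\times\mathbb{RP}^2$, a case that Theorem A does cover (see §6).

One case of the printed statement of [SZ] is not proved here: that of an $N$ which satisfies $(\dagger)$ and has a *non-parallel* TT eigentensor of $P_N$ with eigenvalue exactly one of $2,6,12,\dots$. It is not proved in [SZ] either, since their Lemma 3.4 is false for any such $N$. This case cannot occur if $N$ is linearly stable or has nonnegative sectional curvature. In particular, it does not occur for the symmetric spaces given as examples in [SZ].

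### What is new

The proof in [SZ] differentiates the implicitly defined entropy minimiser three times and solves the second-order equation using $6\times6$ matrices. It obtains the obstruction as a combination of rational functions of $\dim M$, and then derives (1) through estimates at three successive orders.

We replace that computation by two explicit families of metrics, given in (7) and (9). For $S^2\times N$ the obstruction is visibly positive, and no integral has to be evaluated. For $S^2\times S^2$ it comes from one cubic polynomial. A single absorption argument then gives (1).

The result is also stronger in two ways. The pair $(f,\tau)$ is arbitrary, and the theorem includes $S^2\times S^m$ for $m\ge3$, which $(\dagger)$ excludes.

The idea of a third-order obstruction is that of Sun and Zhu, and §2 is a form of Lyapunov–Schmidt reduction. The potential is treated as an independent unknown, as in the noncompact work [CM, LZ2]. The diffeomorphism acts on the smooth model metric, as in the slice construction of [LZ2]. The separation of variables in §3 is standard; compare [K2].

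## 2. Approximate solitons imply rigidity

In this section $(M^n,g)$ is any closed manifold with $\operatorname{Ric}=g$, and $\|\cdot\|_j$ denotes the $C^{j,\alpha}$ norm. Let $\mathcal B$ be the Banach space of $C^{2,\alpha}$ pairs consisting of a symmetric 2-tensor and a function modulo constants. The map
$$E(\tilde g,f)=\operatorname{Ric}_{\tilde g}+\nabla^2_{\tilde g}f-\tilde g$$
is smooth from a neighbourhood of $(g,0)$ in $\mathcal B$ to $C^{0,\alpha}$. Let $L$ be its derivative at $(g,0)$.

We use three classical facts. The first variation of the Ricci tensor [B, 1.174] gives
$$L(h,\varphi)=-\tfrac12Ph+\nabla^2\big(\varphi-\tfrac12\operatorname{tr}h\big)\qquad\text{if }\operatorname{div}h=0.\tag{2}$$
Lichnerowicz's commutation formulas [Li] read
$$\operatorname{tr}Ph=(\Delta+2)\operatorname{tr}h,\qquad \operatorname{div}Ph=(\Delta+1)\operatorname{div}h.\tag{3}$$
Finally, the Berger–Ebin splitting [BE] of symmetric 2-tensors,
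$$C^{j,\alpha}=\ker\operatorname{div}\ \oplus\ \{\mathcal L_Vg:V\in C^{j+1,\alpha}\},\tag{4}$$
is $L^2$-orthogonal and has bounded projections. Boundedness is the Schauder estimate for $V\mapsto\operatorname{div}\mathcal L_Vg$, in divergence form when $j=0$.

Let
$$K=\{h:\operatorname{div}h=0,\ Ph=0\},$$
and let $\pi$ be the $L^2$ projection onto this finite-dimensional space. For quantities depending smoothly on $k\in K$ and on the point of $M$, we write $O_j$ for $O(|k|^j)$. Such a bound then holds in every $C^l$ norm.

**Proposition 1.** *Suppose there is a smooth family $(\hat g_k,f_k)$, defined for small $k\in K$, with $\hat g_0=g$ and $f_0$ constant, such that:*

*(a) the map $k\mapsto\pi(\hat g_k-g)$ has invertible derivative at $0$;*

*(b) $E(\hat g_k,f_k)=Q(k)+O_4$, where $Q$ is a homogeneous cubic and $\pi Q(k)\neq0$ for $k\ne0$.*

*Then the conclusion of Theorem A holds for $(M,g)$.*

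*Proof.* **Step 1: the model estimate.** Let $Z=\{(h,\varphi)\in\mathcal B:\operatorname{div}h=0,\ \pi h=0\}$. We claim that
$$|k|^3+\|z\|_2\le C\|Q(k)+Lz\|_0\qquad(k\in K,\ z\in Z).\tag{5}$$

Let $z=(h,\varphi)\in Z$. By (3), the two terms of (2) lie in the two summands of (4), so each has norm at most $C\|Lz\|_0$. The elliptic operator $P$ is injective on the closed subspace $\{\operatorname{div}h=0,\ \pi h=0\}$. The Schauder estimate and compactness therefore give $\|h\|_2\le C\|Ph\|_0$. The Hessian controls a function modulo constants, so $\|z\|_2\le C\|Lz\|_0$.

Both terms of (2) are orthogonal to $K$, so $\pi Lz=0$. By (b) and homogeneity,
$$|k|^3\le C|\pi Q(k)|\le C\|Q(k)+Lz\|_0 .$$
Since $\|Lz\|_0\le\|Q(k)+Lz\|_0+C|k|^3$, this proves (5).

**Step 2: pairs near $(g,0)$.** For a small $C^{3,\alpha}$ vector field $V$ orthogonal to the Killing fields, let $\psi_V(p)=\exp_pV(p)$. Define
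$$\Theta(V,k,z)=\psi_V^*(\hat g_k,f_k)+z\in\mathcal B,\qquad k\in K,\ z\in Z.$$
The first term is pointwise a smooth function of $k$, $V$ and $\nabla V$, so $\Theta$ is a smooth map. By (4),
$$\mathcal B=\{(\mathcal L_Vg,0)\}\oplus(K\times0)\oplus Z.$$
Together with (a), this shows that $D\Theta(0)$ is an isomorphism. Hence every pair $(\tilde g,f)$ near $(g,0)$ equals $\Theta(V,k,z)$ with $\eta=\|V\|_3+|k|+\|z\|_2$ small.

Since $E$ is smooth and commutes with pullback, we have in $C^{0,\alpha}$
$$\begin{aligned}E(\tilde g,f)&=\psi_V^*E(\hat g_k,f_k)+Lz+O(\eta\|z\|_2)\\&=Q(k)+Lz+O\big(\eta\,(|k|^3+\|z\|_2)\big).\end{aligned}$$
For small $\eta$, (5) absorbs the error, giving $|k|^3+\|z\|_2\le C\|E(\tilde g,f)\|_0$. Put $\psi=\psi_V^{-1}$ and write $z=(h,\varphi)$. Then $\psi^*\tilde g=\hat g_k+\psi^*h$, so
$$\|\psi^*\tilde g-g\|_2^3\le C(|k|+\|z\|_2)^3\le C\|E(\tilde g,f)\|_0 .$$
If $\tilde g$ is smooth, then so is $V$. Indeed, $V$ solves $\operatorname{div}(\psi_V^*\hat g_k)=\operatorname{div}\tilde g$, which is an elliptic system when $V$ and $k$ are small.

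**Step 3: arbitrary $f$ and $\tau$.** Let $\Phi$ be the tensor on the right of (1), and assume $\varepsilon\le1\le C$. If $\|\Phi\|_0\ge\varepsilon$, take $c=1$ and $\psi=\mathrm{id}$.

Otherwise, average the $\tilde g$-trace of $\Phi$ over $(M,\tilde g)$. This gives $\tau(n+O(\varepsilon))=\frac n2+O(\varepsilon)$, so $c:=1/(2\tau)=1+O(\varepsilon)$. It follows that
$$\nabla^2_{\tilde g}f=2c\Phi+c\tilde g-\operatorname{Ric}_{\tilde g}=O(\varepsilon)\quad\text{in }C^{0,\alpha}.$$
Thus $(c\tilde g,f)$ is $O(\varepsilon)$-close to $(g,0)$ in $\mathcal B$, and $E(c\tilde g,f)=2c\Phi$. For small $\varepsilon$, Step 2 gives (1), and $|c-1|<1/C$. ∎

It remains to find $K$ and to write down the families.

## 3. The kernel

A *linear function* on $S^2$ is a function $x(p)=\langle a,p\rangle$ with $a\in\mathbb R^3$. These are exactly the solutions of $\Delta x=-2x$.

Since $\operatorname{Ric}_N=g_N$, the de Rham decomposition of the universal cover of $N$ has no flat factor. Its parallel symmetric 2-tensors are therefore the constant combinations of the factor metrics. Grouping the factors into orbits of the deck group, we get $g_N=\gamma_1+\dots+\gamma_r$, where the $\gamma_i$ form a basis of the parallel symmetric 2-tensors on $N$. Locally this is a product of Einstein metrics $\gamma_i$ of dimensions $m_i$, and $P_N\gamma_i=2\gamma_i$.

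**Lemma 2.** *(i) On $(S^2\times S^2,g_1+g_2)$, the space $K$ consists of the tensors $xg_2+yg_1$, where $x$ is linear on the first factor and $y$ is linear on the second.*

*(ii) Under (H1) and (H2), $K$ consists of the tensors $\sum x_i\gamma_i$, where the $x_i$ are linear on $S^2$.*

*Proof.* The listed tensors clearly lie in $K$. Conversely, let $h\in K$ and write
$$h=\varphi g_S+h^\circ+h^{\rm mix}+h_N .$$
Here $h^\circ$ is the trace-free part of the $S^2$ block, $h^{\rm mix}$ is the mixed block, and $h_N$ is the $N$ block. The operator $P$ preserves this splitting. It acts on the first three parts as $\Delta+2$, $\Delta-2$ and $\Delta$ respectively. Thus $h^\circ=0$ and $h^{\rm mix}$ is parallel. Since $S^2$ has no nonzero parallel 1-form, $h^{\rm mix}=0$.

Now $\operatorname{div}h=0$ says that $\varphi$ is constant along $S^2$ and that $\operatorname{div}_Nh_N=0$. In particular $\Delta_N\varphi=-2\varphi$. If $N=S^2$, the same argument with the factors exchanged proves (i).

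In case (ii), (H1) gives $\varphi=0$. Expand $h_N$ in spherical harmonics on $S^2$. The coefficient of a harmonic of degree $\ell$ is a divergence-free tensor $T$ on $N$ with $P_NT=\ell(\ell+1)T$. By (3),
$$\Delta_N\operatorname{tr}T=(\ell(\ell+1)-2)\operatorname{tr}T.$$
So $\operatorname{tr}T$ is constant if $\ell=1$, and is zero otherwise, using (H1) when $\ell=0$. In every case (H2) applies to the trace-free part of $T$, and so $T$ is parallel. Then $P_NT=2T$, which forces $T=0$ unless $\ell=1$. ∎

Both constructions below use the following identities. A linear function $x=\langle a,\cdot\rangle$ satisfies
$$\nabla^2x=-xg_S,\qquad |dx|^2=|a|^2-x^2,\qquad(\Delta+2)|dx|^2=4x^2.\tag{6a}$$
A metric $G=g_S/(1+\beta)$ has $\operatorname{Ric}_G=\big(1+\frac12\Delta\log(1+\beta)\big)g_S$. So if $\beta=O_2$, then
$$\Delta_G=(1+\beta)\Delta,\qquad \operatorname{Ric}_G-G=\tfrac12(\Delta\beta+2\beta)\,g_S+O_4.\tag{6b}$$

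## 4. Proof of Theorem A under (H1) and (H2)

Let $k=\sum x_i\gamma_i$ with $x_i=\langle a_i,\cdot\rangle$. Define functions on $S^2$ by
$$q=\tfrac12\sum m_ix_i^2,\qquad \beta=\tfrac12\sum m_i|dx_i|^2,\qquad e^{2u_i}=\frac{(1+x_i)^2}{1-|a_i|^2}.$$
Then $u_i=x_i+O_2$. The $u_i$ are the classical Möbius solutions of Liouville's equation: by (6a),
$$\Delta u_i=-\frac{2x_i}{1+x_i}-\frac{|a_i|^2-x_i^2}{(1+x_i)^2}=e^{-2u_i}-1 .$$
Put $G=g_S/(1+\beta)$ and $U=\sum m_iu_i$, and set
$$\hat g_k=G+\sum e^{2u_i}\gamma_i,\qquad f_k=U+q.\tag{7}$$
Since $\hat g_k=g+2k+O_2$, condition (a) holds.

The warped product formulas [B, §9.J] give
$$\begin{aligned}
\operatorname{Ric}_{\hat g_k}&=\operatorname{Ric}_G-\nabla_G^2U-\sum m_i\,du_i^2+\sum\Big(1-e^{2u_i}\big(\Delta_Gu_i+\langle dU,du_i\rangle_G\big)\Big)\gamma_i,\\
\nabla^2_{\hat g_k}f_k&=\nabla^2_Gf_k+\sum e^{2u_i}\langle df_k,du_i\rangle_G\,\gamma_i .
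\end{aligned}$$
Using Liouville's equation, we obtain
$$\begin{aligned}E(\hat g_k,f_k)={}&\Big[\operatorname{Ric}_G-G+\nabla^2_Gq-\sum m_i\,du_i^2\Big]\\&+\sum e^{2u_i}\Big[\Delta u_i-\Delta_Gu_i+\langle dq,du_i\rangle_G\Big]\gamma_i .\end{aligned}$$
The first bracket is $O_3$, because (6a) and (6b) give
$$\operatorname{Ric}_G-G=2q\,g_S+O_4,\qquad \nabla_G^2q=\sum m_i\,dx_i^2-2q\,g_S+O_4.$$
Since $\Delta-\Delta_G=-\beta\Delta$, the second bracket equals $2\beta x_i+\langle dq,dx_i\rangle+O_4$.

Therefore $E(\hat g_k,f_k)=O_3$, and its cubic part satisfies, pointwise,
$$\langle Q(k),k\rangle=\sum m_ix_i\big(2\beta x_i+\langle dq,dx_i\rangle\big)=4\beta q+|dq|^2.\tag{8}$$
If $k\neq0$, then $\beta$ and $q$ are positive almost everywhere. So (8) has positive integral, and $\pi Q(k)\ne0$. This is condition (b), and Proposition 1 applies. ∎

## 5. Proof of Theorem A for $S^2\times S^2$

Let $k=xg_2+yg_1$, where $x=\langle a,\cdot\rangle$ on the first factor and $y=\langle b,\cdot\rangle$ on the second. Write
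$$v=x+y,\qquad X=|dx|^2,\qquad Y=|dy|^2,\qquad \sigma=|a|^2+|b|^2=x^2+y^2+X+Y.$$
Put $u=v-2xy$ and $w=1+u$, and set
$$G=\frac{g_1}{1+X}+\frac{g_2}{1+Y},\qquad \hat g_k=\frac{1-\sigma}{w^2}\,G,\qquad f_k=\frac2w.\tag{9}$$
Then $\hat g_k-g=-2vg+O_2=-2k+2\nabla^2v+O_2$. Hessians are orthogonal to $K$, so condition (a) holds.

The conformal change formulas in dimension four [B, 1.159] give
$$\begin{aligned}
\operatorname{Ric}_{\hat g_k}&=\operatorname{Ric}_G+2w^{-1}\nabla^2_Gu+\big(w^{-1}\Delta_Gu-3w^{-2}|du|_G^2\big)G,\\
\nabla^2_{\hat g_k}f_k&=-2w^{-2}\nabla^2_Gu+2w^{-3}|du|_G^2\,G .
\end{aligned}$$
Hence we have the exact formula
$$w^2E(\hat g_k,f_k)=w^2(\operatorname{Ric}_G-G)+2u\nabla^2_Gu+sG,\tag{10}$$
where
$$s=w(\Delta_Gu+2u)+\sigma-u^2-(1+2u/w)|du|_G^2 .$$

By (6a) and (6b),
$$\begin{aligned}
\operatorname{Ric}_G-G&=2x^2g_1+2y^2g_2+O_4,\\
\nabla^2_Gu&=-(x-2xy)g_1-(y-2xy)g_2-2(dx\otimes dy+dy\otimes dx)+O_3,\\
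\Delta_Gu+2u&=4xy-2xX-2yY+O_4,\\
|du|_G^2&=(1-4y)X+(1-4x)Y+O_4 .
\end{aligned}$$
The last two lines, together with $u^2=v^2-4xyv+O_4$, give
$$s=2xy+8xyv+(2y-4x)X+(2x-4y)Y+O_4 .$$

The mixed block of (10) is $O_3$. Up to $O_4$, its block on the second factor is $g_2$ times
$$\begin{aligned}&2y^2(1+2v)-2(v-2xy)(y-2xy)+s\\&\qquad=x\,(20y^2+2Y-4X)+y\,(12x^2+4y^2+2X-4Y)+O_4.\end{aligned}\tag{11}$$
The quadratic terms have cancelled, and by symmetry they also cancel on the first factor. Thus $E(\hat g_k,f_k)=O_3$, and its cubic part $Q(k)$ equals that of (10).

Multiply the cubic in (11) by $x$ and average over $M$. The second term is odd in $y$ and contributes nothing. Writing a bar for the average, we have $\overline{x^2}=|a|^2/3$ and $\overline{x^4}=|a|^4/5$, and likewise for $y$. Therefore
$$\overline{x^2X}=\tfrac2{15}|a|^4,\qquad \overline{20y^2+2Y}=8|b|^2.$$
Since $|g_2|^2=2$, this gives the first of the following identities, and the second follows by symmetry:
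$$\begin{aligned}\overline{\langle Q(k),xg_2\rangle}&=\tfrac{16}{15}|a|^2\big(5|b|^2-|a|^2\big),\\ \overline{\langle Q(k),yg_1\rangle}&=\tfrac{16}{15}|b|^2\big(5|a|^2-|b|^2\big).\end{aligned}\tag{12}$$
The two right-hand sides vanish together only when $a=b=0$. Both $xg_2$ and $yg_1$ lie in $K$, so $\pi Q(k)\ne0$ for $k\neq0$. This is condition (b), and Proposition 1 completes the proof of Theorem A. ∎

## 6. Remarks

These remarks are not needed for the proof.

**When $(\dagger)$ implies (H2).** The case $\ell=0$ of (H2) follows from $(\dagger)$. The cases $\ell\ge1$ are vacuous if $N$ is linearly stable, that is, if $P_N\le0$ on TT tensors.

They also hold if $N$ has nonnegative sectional curvature. If $T$ has eigenvalues $t_i$ in an orthonormal eigenframe, then
$$|T|^2-\langle\mathring RT,T\rangle=\sum_{i<j}\sec_{ij}\,(t_i-t_j)^2\ge0.$$
Hence $\int\langle P_NT-2T,T\rangle\le-\int|\nabla T|^2$, and every eigentensor with eigenvalue at least $2$ is parallel.

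**Examples.** The manifold $N=\mathbb{RP}^2\times\mathbb{RP}^2$ has $\lambda_1=6$. By Lemma 2(i), applied to its universal cover, $P_N$ has no TT kernel. So $N$ satisfies $(\dagger)$. However, $x(\gamma_1-\gamma_2)$ is a TT tensor in the kernel of $P$ on $S^2\times N$, contrary to [SZ, Lemma 3.4]. Theorem A applies to this $N$ by the previous remark.

For $N=S^m$ with $m\ge3$, the first two nonzero eigenvalues are $\frac m{m-1}<2$ and $\frac{2(m+1)}{m-1}>2$. Also $P_N=\Delta-\frac2{m-1}$ is negative on trace-free tensors. So (H1) and (H2) hold, although $(\dagger)$ fails.

**The exponent in Theorem A is optimal.** Take $k=xg_N$ in (7), which also makes sense for $N=S^2$. Tracing $E(\hat g_k,f_k)=O_3$ shows that $\hat g_k$ has scalar curvature $n+2(n-2)x+O_2$. Hence every metric $c\psi^*\hat g_k$ is at $C^2$ distance at least $|k|/C$ from $g$. For $(f,\tau)=(f_k,\frac12)$, the right side of (1) is $O(|k|^3)$.

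**A check on the constants.** For $k=xg_N$, the average of (8) is $\frac4{15}(n-2)^2|a|^4$. At $n=4$ this agrees with (12) for $b=0$, which was obtained from a different family. The signs are opposite because the two families have initial velocities $2k$ and $-2k$ modulo diffeomorphisms. At $n=2$ the expression vanishes, as it must, since on $S^2$ the deformation $xg_S$ is tangent to a family of Möbius pullbacks.

Our constants differ from those in the proof of [SZ, Corollary 5.9], where the corresponding coefficient does not vanish at $n=2$. In particular, (12) shows that $\int\langle Q(k),k\rangle$ changes sign on $S^2\times S^2$. This is why §5 uses two test tensors.
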